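\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\gl}{\underline{\gamma}}
\newcommand{\gu}{\overline{\gamma}}

\title{Optimal Sensor Placement for Detection of a Gauss--Markov Field\\ at Every SNR and Every Sensor Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The placement of sensors for Neyman--Pearson detection of a one-dimensional Gauss--Markov field in noise is studied without any assumption on the spacing. The largest error exponent of the miss probability over all placements is determined for every signal-to-noise ratio (SNR) and every sensor density. It is attained by equally spaced clusters of one size $m$, or by two such arrays with sizes $m$ and $m+1$. The two cases alternate as the density grows. Uniform spacing is optimal if and only if the SNR exceeds $1.535\ldots$ and the available spacing is at least a critical value.
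\end{abstract}

\section{Introduction}

A sensor network with limited energy can afford only a limited number of measurements. When the signal is spatially correlated, their locations matter. Nearby sensors average out the noise, while distant sensors see new signal values.

Let $s(x)$, $x\in\mathbb R$, be the stationary zero-mean Gaussian process with covariance $\Pi_0e^{-A|x-x'|}$, where $A>0$. Sensors at $X=(x_1,\dots,x_n)$ are used to test
\begin{equation}\label{eq:hyp}
H_0:\ y_i=\xi_i,\qquad H_1:\ y_i=s(x_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the $\xi_i$ are i.i.d.\ $\mathcal N(0,\sigma^2)$ and independent of $s$. The SNR is $\Gamma=\Pi_0/\sigma^2$. The locations are chosen in advance and known to the detector. They may coincide; by continuity, forbidding this changes none of the suprema below.

Sung, Tong and Poor \cite{STP05} found the error exponent of (\ref{eq:hyp}) for equally spaced sensors. They showed that it increases with the spacing if $\Gamma>1$ and peaks at a finite spacing if $\Gamma<1$. We remove the assumption of equal spacing and ask for the best placement of $n$ sensors in a field of given length.

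\subsection{Summary of Results}

Let $P_M(X;\alpha)$ be the least miss probability among detectors of level $\alpha\in(0,1)$. For a field of length $\ell$ per sensor, we evaluate
\[
\lim_{n\to\infty}-\frac1n\log\min_{X\in[0,n\ell]^n}P_M(X;\alpha)
\]
for all $\Gamma>0$ and $\ell>0$. As a function of $\ell$, it is the least concave majorant of the exponents of periodic clustering (Theorem~\ref{th:main}). The main step is an upper bound on the Kullback--Leibler divergence that holds for every finite placement and is sharp up to an additive constant.

We then identify an optimal placement at each density (Theorem~\ref{th:phase}). As $\ell$ decreases, the cluster size increases one unit at a time. Between the ranges of sizes $m$ and $m+1$ there is a range in which a combination of the two beats every periodic clustering. It follows that the SNR threshold for the optimality of uniform spacing is $1.535\ldots$, and that the spacing selected in \cite{STP05} for $\Gamma<1$ is never optimal among all placements (Theorem~\ref{th:unif}). For an unbounded field we find the largest divergence exactly for each $n$ (Theorem~\ref{th:free}).

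\subsection{Related Work}

The full account of the equally spaced case is \cite{STP06}. The closest work to ours is that of Sung, Tong and Poor \cite{IPSN} and its journal version with Zhang \cite{SZTP}. They introduced periodic clustering for this problem, computed the exponent of a given periodic configuration, and compared such configurations. They found that clustering can outperform uniform spacing, that there can be a best cluster size, and that the best periodic configuration is clustered or uniform when the field is highly correlated or almost independent. The clustered arrays used below are therefore theirs. What we add is the converse over all placements, the combination of two sizes needed to meet it, and the order in which the sizes occur. Chamberland and Veeravalli \cite{CV} studied the choice of sensor density. Exponents for renewal sampling were characterized by Misra and Tong \cite{MT} without noise and by Hachem, Moulines and Roueff \cite{HMR} with noise. To our knowledge, the optimum over all placements had not been determined.

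Our proof uses the innovations form of the likelihood \cite{Sch} and the two-filter smoother \cite{FP}. The local formula (\ref{eq:local}) was suggested by the representation of a Schr\"odinger determinant through the diagonal Green's function, as used in \cite{KV}. Cutting a configuration into cells and comparing each cell with its periodic reflection is an idea from statistical mechanics; see \cite{GLL}. The existence of a best SNR per independent signal component is classical in diversity reception \cite{VT}.

\section{System Model}

We choose units so that $A=1$ and $\Pi_0=1$. Let $C=(e^{-|x_i-x_j|})_{i,j}$, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\Gamma C$. The divergence between the laws of the observations under $H_0$ and $H_1$ is
\begin{equation}\label{eq:D}
D(X)=D(p_0\|p_1)=\sum_{i=1}^n f(\mu_i),\qquad f(\mu)=\frac12\Big[\log(1+\mu)-\frac{\mu}{1+\mu}\Big].
\end{equation}
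The \emph{span} of $X$ is $L=\max_i x_i-\min_i x_i$. A \emph{site} is an occupied location, and a \emph{gap} is the interval between consecutive sites. A cluster of $m$ sensors at one site acts as a single sensor of SNR $m\Gamma$, since the average of its measurements is sufficient.

Consider sites of SNR $\gamma$ at equal spacing $\Delta$. By Szeg\H o's theorem, as in \cite[Theorem 1]{STP05}, the divergence per site tends to
\[
\frac12k(\gamma,\Delta):=\frac1{2\pi}\int_0^{2\pi}f\Big(\frac{\gamma\sinh\Delta}{\cosh\Delta-\cos\omega}\Big)d\omega .
\]
The means over $\omega$ of $\log(\cosh\theta-\cos\omega)$ and $(\cosh\theta-\cos\omega)^{-1}$ are $\theta-\log2$ and $1/\sinh\theta$. Hence
\begin{equation}\label{eq:k}
k=\theta-\Delta-\frac\gamma w,\qquad \cosh\theta=\cosh\Delta+\gamma\sinh\Delta,\qquad
w=\frac{\sinh\theta}{\sinh\Delta}=\sqrt{1+\gamma^2+2\gamma\coth\Delta}.
\end{equation}
\emph{Periodic clustering} of size $m$ places $m$ sensors at each multiple of $m\ell$. Its exponent per sensor is
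\[
K_m(\ell)=\frac{k(m\Gamma,m\ell)}{2m}.
\]
Uniform spacing is the case $m=1$.

\section{Error Exponent}

We handle the length constraint by charging a price $\nu>0$ per unit length. Define
\[
\varphi_\nu(\gamma)=\max_{\Delta>0}\,[k(\gamma,\Delta)-\nu\Delta],\qquad
\lambda(\nu)=\max_{m\ge1}\frac{\varphi_\nu(m\Gamma)}m,\qquad
K^*(\ell)=\inf_{\nu>0}\frac{\lambda(\nu)+\nu\ell}2 .
\]
Lemma~\ref{lem:basic} shows that both maxima exist and are positive, and that the first is attained at a unique spacing $\Delta_\nu(\gamma)$. This spacing is obtained from (\ref{eq:k}) by taking for $w$ the root $w>2$ of
\[
w^2(w-2)^2-(\gamma^2-1)^2=4\nu w^3 .
\]

\begin{theorem}[Optimal error exponent]\label{th:main}
Let $\Gamma>0$.
\begin{itemize}
\item[(i)] For every $\nu>0$ and every placement of $n$ sensors with span $L$,
\begin{equation}\label{eq:conv}
D(X)\le\frac{\lambda(\nu)n+\nu L}2+B(\nu),\qquad B(\nu)=\max_{m\ge0}\,[\log(1+m\Gamma)-\lambda(\nu)m].
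\end{equation}
\item[(ii)] For every fixed $\ell>0$ and $\alpha\in(0,1)$, as $n\to\infty$,
\[
\max_{X\in[0,n\ell]^n}D(X)=nK^*(\ell)+O(1),\qquad
-\log\min_{X\in[0,n\ell]^n}P_M(X;\alpha)=nK^*(\ell)+O(\sqrt n).
\]
Moreover, $K^*$ is the least concave majorant of $\sup_mK_m$.
\end{itemize}
\end{theorem}
\noindent\emph{Proof:} see Appendix~\ref{app:conv} for (i) and Appendix~\ref{app:thm} for (ii).
\medskip

The divergence couples all pairs of sensors, but the forward and backward Kalman filters split it into one term per site. In a placement that cannot be improved by adding a sensor, removing one, or changing one gap, the smoothing error variance peaks strictly inside every gap. The peaks cut the field into cells with one site each, and no cell does better than periodic clustering.

\subsection{Properties of Error Exponent}

The function $f$ is convex on $(0,1)$ and concave on $(1,\infty)$. Consequently $f(\gamma)/\gamma$ increases strictly up to $\gamma^*=2.16\ldots$ and then decreases strictly. Let $m_0$ be the largest integer $m\ge1$ that maximizes $f(m\Gamma)/m$. It is one of the integers adjacent to $\gamma^*/\Gamma$.

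\begin{theorem}[$K^*$ vs.\ density]\label{th:phase}
For each $m\ge m_0$, the equation
\[
\frac{\varphi_\nu(m\Gamma)}{m}=\frac{\varphi_\nu((m+1)\Gamma)}{m+1}
\]
has a unique root $\nu_m>0$. Put $\ell_m^-=\Delta_{\nu_m}(m\Gamma)/m$, $\ell_{m+1}^+=\Delta_{\nu_m}((m+1)\Gamma)/(m+1)$ and $\ell_{m_0}^+=\infty$. Then
\[
\ell_{m_0}^+>\ell_{m_0}^->\ell_{m_0+1}^+>\ell_{m_0+1}^->\cdots\longrightarrow0,
\]
and the following hold for $m\ge m_0$.
\begin{itemize}
\item[(i)] If $\ell_m^-\le\ell\le\ell_m^+$, then $K^*(\ell)=K_m(\ell)$.
\item[(ii)] If $\ell=\zeta\ell_m^-+(1-\zeta)\ell_{m+1}^+$ with $0<\zeta<1$, then
\[
K^*(\ell)=\zeta K_m(\ell_m^-)+(1-\zeta)K_{m+1}(\ell_{m+1}^+).
\]
\item[(iii)] For $j\ge1$ and $0<\ell'\le\ell$ we have $K_j(\ell')<K^*(\ell)$, unless $j\ge m_0$ and $\ell_j^-\le\ell'=\ell\le\ell_j^+$.
\end{itemize}
\end{theorem}
\noindent\emph{Proof:} see Appendices~\ref{app:order} and~\ref{app:thm}.
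\medskip

In case (ii) the field is divided into two regions. A fraction $\zeta$ of the sensors forms clusters of size $m$ at spacing $m\ell_m^-$. The others form clusters of size $m+1$ at spacing $(m+1)\ell_{m+1}^+$. Within this range, a change of density moves the border between the regions and leaves both spacings fixed.

\subsection{Sensor Placement}

We can now say when the equal spacing of \cite{STP05} loses nothing. The derivative of $f(2\Gamma)-2f(\Gamma)$ has the sign of $1-2\Gamma^2$, and this difference tends to $-\infty$. So it has a unique positive zero,
\[
\Gamma_1\approx1.535\qquad(1.86\text{ dB}).
\]

\begin{theorem}[Uniform spacing]\label{th:unif}
Equally spaced single sensors attain $K^*(\ell)$ if and only if $\Gamma>\Gamma_1$, $\ell\ge\ell_1^-$, and their spacing is $\ell$.
\end{theorem}
\noindent\emph{Proof:} $m_0=1$ exactly when $\Gamma>\Gamma_1$. Apply Theorem~\ref{th:phase}(i) and (iii). \hfill$\square$
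\medskip

Without a length constraint, the optimum can be found for each $n$.

\begin{theorem}[Unbounded field]\label{th:free}
For every $n\ge1$ and $\Gamma>0$,
\[
\sup_{X\in\mathbb R^n}D(X)=\max_{m_1+\dots+m_N=n}\ \sum_{j=1}^Nf(m_j\Gamma),
\]
where the maximum is over all partitions of $n$. The best error exponent is $f(m_0\Gamma)/m_0$.
\end{theorem}
\noindent\emph{Proof:} see Appendix~\ref{app:thm}.
\medskip

Thus, when space is free, partial correlation is never needed. Sensors should be grouped until each group has an SNR near $\gamma^*$, and the groups should be far apart.

\section{Numerical Results}

Table~\ref{tab} compares Theorem~\ref{th:free} with the best uniform spacing. The entries are evaluations of the closed forms. For $\Gamma<1$, the factorization (\ref{eq:kD}) solves the implicit equation of \cite{STP05}: the best uniform spacing satisfies $\coth\Delta=(1-\Gamma^2+\sqrt{2-\Gamma^2})/\Gamma$. As $\Gamma\to0$, the ratio in the last column tends to $2f(\gamma^*)/[(3-2\sqrt2)\gamma^*]\approx1.26$.

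\begin{table}[htbp]
\centering
\begin{tabular}{c|cccc}
$\Gamma$ & best uniform & optimal & $m_0$ & ratio\\\hline
$1$ & $0.09657$ & $0.10799$ & $2$ & $1.12$\\
$1/2$ & $0.04400$ & $0.05399$ & $4$ & $1.23$\\
$1/4$ & $0.02158$ & $0.02702$ & $9$ & $1.25$\\
$1/8$ & $0.01074$ & $0.01351$ & $17$ & $1.26$
\end{tabular}
\caption{Error exponents in an unbounded field.}\label{tab}
\end{table}

\section{Conclusions}

We have determined the best Neyman--Pearson error exponent over all sensor placements in a one-dimensional Gauss--Markov field, at every SNR and density. Periodic clusters of at most two consecutive sizes attain it, and uniform spacing attains it only at high enough SNR and low enough density.

The results concern a fixed level and locations chosen before any data are seen. They do not cover adaptive scheduling or the Bayesian exponent. The proof uses the scalar Markov property throughout, so vector state-space models and planar fields would need further ideas.

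\appendix
\section{Periodic Arrays with Priced Length}\label{app:basic}

Along with (\ref{eq:k}), write
\[
G=\gamma^2,\qquad r=\gamma\coth\Delta,\qquad t=\frac{G-1}{w^2},\qquad\text{so that}\quad w^2=1+G+2r .
\]
For fixed $\gamma$, $w$ decreases from $\infty$ to $1+\gamma$ as $\Delta$ increases, and $|t|<1$. We have $\theta_\gamma=1/w$, $\theta_\Delta=(1+r)/w$, $w_\gamma=(G+r)/(\gamma w)$ and $w_\Delta=-(r^2-G)/(\gamma w)$. These give
\begin{align}
k_\gamma&=\frac{G+r}{w^3}=\frac{1+t}{2w},\label{eq:kg}\\
k_\Delta&=\frac{w(1-t^2)}4+\frac1w-1=\frac{[(w-1)^2-G]\,[(w-1)^2+G-2]}{4w^3}.\label{eq:kD}
\end{align}
Regarding these as functions of $(\gamma,w)$, we find
\begin{equation}\label{eq:kw}
\partial_wk_\gamma=-\frac{1+3t}{2w^2},\qquad \partial_wk_\Delta=\frac{1+3t^2}4-\frac1{w^2}.
\end{equation}
For $\gamma\ge1$, (\ref{eq:kD}) shows that $k$ increases strictly in $\Delta$. Its limit is $2f(\gamma)$.

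\begin{lemma}\label{lem:basic}
For $\nu,\gamma>0$, the maximizer $\Delta_\nu(\gamma)$ is unique, has $w>2$, is smooth in $(\nu,\gamma)$, and decreases strictly in $\nu$. For fixed $\nu$, the value of $t$ at the maximizer increases strictly with $\gamma$ and tends to $1$. The ratio $\varphi_\nu(\gamma)/\gamma$ is positive, increases strictly up to a point $\hat\gamma=\hat\gamma(\nu)$, and then decreases strictly to $0$.
\end{lemma}

\begin{proof}
The first factor in the numerator of (\ref{eq:kD}) is positive. If $k_\Delta>0$, so is the second, and adding them gives $w>2$. For $w>2$ we have $\partial_wk_\Delta>0$. Also $k_\Delta\to0$ as $w\downarrow1+\gamma$, and $k_\Delta\to\infty$ as $w\to\infty$. Hence $k_\Delta-\nu$ changes sign once, from positive to negative, as $\Delta$ increases. With the implicit function theorem this proves the first assertion. Since $0\le k\le\gamma$, we also get $0<\varphi_\nu(\gamma)\le\gamma$.

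Put $c=1+\nu$. Solving $k_\Delta=\nu$ with $w>2$ gives
\begin{equation}\label{eq:level}
\frac2w=c-\sqrt{c^2-1+t^2}.
\end{equation}
So $w$ increases with $|t|$, and $G=1+tw^2$ increases strictly with $t$, to $\infty$ as $t\uparrow1$. By (\ref{eq:kg}),
\[
\varphi_\nu'(\gamma)=k_\gamma=\tfrac14(1+t)\big(c-\sqrt{c^2-1+t^2}\big).
\]
This is strictly log-concave in $t$, increases for $t\le0$ (that is, for $\gamma\le1$), and tends to $0$ as $t\uparrow1$. Thus $\varphi_\nu$ is strictly convex and then strictly concave, and $\varphi_\nu(\gamma)/\gamma\to0$. Therefore $\gamma\varphi_\nu'-\varphi_\nu$ rises from $0$, then falls, and changes sign exactly once.
\end{proof}

For $|v|<w-1$, define
\[
\kappa(v,w)=2\artanh\frac v{w+1}-\frac vw,\qquad
\delta(v,w)=\artanh\frac v{w-1}-\artanh\frac v{w+1}.
\]
Let $v>0$. Then $\coth\delta(v,w)=(w^2-1-v^2)/(2v)$, so the pair $(\gamma,\Delta)=(v,\delta(v,w))$ produces this same $w$ in (\ref{eq:k}). Since $\tanh\frac{\theta-\Delta}2=\frac{\cosh\theta-\cosh\Delta}{\sinh\theta+\sinh\Delta}=\frac\gamma{w+1}$, we obtain
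\begin{equation}\label{eq:kappa}
k\big(v,\delta(v,w)\big)=\kappa(v,w).
\end{equation}

\begin{lemma}[Cell inequality]\label{lem:cell}
Let $0<a,b<w-1$, $\gamma=(a+b)/2$ and $T=\delta(a,w)+\delta(b,w)$. Then
\[
\kappa(a,w)+\kappa(b,w)\le\max\{2k(\gamma,T/2),\ k(2\gamma,T)\}.
\]
\end{lemma}

\begin{proof}
For $v\in\{a,b\}$, let $s_v$ and $c_v$ be the $\sinh$ and $\cosh$ of $\delta(v,w)$, and let $\theta_v$ be the corresponding $\theta$ in (\ref{eq:k}). Then
\[
\cosh\theta_v=c_v+vs_v,\qquad \sinh\theta_v=ws_v,\qquad w^2s_v=(1+v^2)s_v+2vc_v .
\]
Put $\Theta=\theta_a+\theta_b$ and $S=s_as_b$. Use the addition formulas, and write $w^2s_as_b$ as the average of the two expressions supplied by the last identity. The result is
\begin{equation}\label{eq:Theta}
\cosh\Theta=\cosh T+2\gamma\sinh T+2\gamma^2S,\qquad \sinh\Theta=w(\sinh T+2\gamma S).
\end{equation}
With $E=2\cosh T+2\gamma\sinh T$, it follows from (\ref{eq:kappa}) that
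\[
\kappa(a,w)+\kappa(b,w)=\Theta-T-\frac{2\gamma}w=\Theta-T-\frac{2\cosh\Theta-E}{\sinh\Theta}=:\Phi(\Theta).
\]
Fix $\gamma$ and $T$. The derivative $\Phi'(\Theta)=(\cosh^2\Theta+1-E\cosh\Theta)/\sinh^2\Theta$ has the sign of the increasing function $\cosh\Theta+1/\cosh\Theta-E$. So on any interval, $\Phi$ is largest at an endpoint.

Now $0\le S\le\sinh^2(T/2)$, and the first equation of (\ref{eq:Theta}) makes $\Theta$ an increasing function of $S$. At $S=0$ we have $\Phi=k(2\gamma,T)$ by (\ref{eq:k}). The value $S=\sinh^2(T/2)$ arises from $a=b=\gamma$ with $w$ chosen so that $\delta(\gamma,w)=T/2$. There $\Phi=2k(\gamma,T/2)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}(i)}\label{app:conv}

A dot denotes $\Gamma\,\partial/\partial\Gamma$ at a fixed placement. With $\Lambda=\log\det(I+\Gamma C)$, equation (\ref{eq:D}) reads
\[
2D=\Lambda-\dot\Lambda .
\]
All estimates and variances in this appendix are computed under $H_1$. Precision means inverse error variance.

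\subsection{The two filters}

Let $x$ be a point that is not a site. Let $C_-$ be the correlation matrix of the sensors to the left of $x$, and $c_-$ the vector of their correlations with $s(x)$. The conditional mean of $s(x)$ given these sensors has variance
\[
P(x)=c_-^{\mathsf T}(\Gamma^{-1}I+C_-)^{-1}c_-\in[0,1).
\]
Note that $0\le\dot P\le P$. Define $Q(x)$ in the same way from the right, and put
\[
p=\frac{1+P}{1-P},\qquad q=\frac{1+Q}{1-Q}.
\]
The two filters have precisions $(1+p)/2$ and $(1+q)/2$. By the Markov property, the precision given all sensors is their sum minus the prior precision $1$, namely $(p+q)/2$.

\emph{Gaps.} In a gap of length $d$, $P$ is proportional to $e^{-2x}$ and $Q$ to $e^{2x}$. Hence
\[
\rho=PQ\qquad\text{and}\qquad\beta=\frac{1+\rho}{1-\rho}=\frac{pq+1}{p+q}\ge1
\]
are constant there, with $\rho\le e^{-2d}$ and $0\le\dot\rho\le2\rho$. Let $X_-$ and $X_+$ be the parts of $X$ on the two sides. The off-diagonal block of $C$ is the rank-one matrix $c_-c_+^{\mathsf T}$, so $\Lambda(X)=\Lambda(X_-)+\Lambda(X_+)+\log(1-\rho)$. Therefore
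\begin{equation}\label{eq:cut}
2D(X)=2D(X_-)+2D(X_+)+\log(1-\rho)+\frac{\dot\rho}{1-\rho}.
\end{equation}
If $d$ varies while $X_-$ and $X_+$ stay rigid, then $\rho$ is proportional to $e^{-2d}$. So $\partial_d\Lambda=\beta-1$ and $\partial_d\beta=1-\beta^2$, which give
\begin{equation}\label{eq:dd}
\partial_d(2D)=\beta-1-\dot\beta=:F,\qquad \partial_d^2(2D)=1-\beta^2+2\beta\dot\beta .
\end{equation}
On the two half-lines outside the placement, $\beta=1$ and $F=0$.

\emph{Sites.} Number the sites $1,\dots,N$ from left to right. Let site $j$ hold $m_j$ sensors, and put $\gamma_j=m_j\Gamma$. Let $p_j$ be the value of $p$ just to its left, and $q_j$ the value of $q$ just to its right. Put
\[
w_j=\frac{p_j+q_j}2+\gamma_j,\qquad u_j=\frac{p_j-q_j}2,\qquad a_j=\gamma_j-u_j,\qquad b_j=\gamma_j+u_j .
\]
Crossing the site adds $\gamma_j$ to the precision of a filter. Thus
\begin{equation}\label{eq:pq}
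(p,q)=(w_j-a_j,\,w_j+a_j)\ \text{just to the left},\qquad (p,q)=(w_j+b_j,\,w_j-b_j)\ \text{just to the right}.
\end{equation}
The precision at the site given all sensors is $w_j\ge1+\Gamma$. So $\Gamma/w_j$ is the diagonal entry of $\Gamma C(I+\Gamma C)^{-1}$ for each sensor there. This matrix increases with $\Gamma$ and has trace $\dot\Lambda$. Hence $\dot w_j\le w_j$ and $\dot\Lambda=\sum_j\gamma_j/w_j$.

The forward innovations give
\[
\Lambda=\sum_j\log\Big(1+\frac{2\gamma_j}{1+p_j}\Big)=\sum_j\log\frac{w_j+1+b_j}{w_j+1-a_j}.
\]
The backward innovations give the same sum with $a_j$ and $b_j$ exchanged. Averaging the two and subtracting $\dot\Lambda$, we get
\begin{equation}\label{eq:local}
2D(X)=\sum_{j=1}^N\frac{\kappa(a_j,w_j)+\kappa(b_j,w_j)}2 .
\end{equation}
Since $p_j,q_j\ge1$, the $j$th term is at most $\log(1+\gamma_j)$.

Finally, $\log(P/Q)$ has slope $-4$ in a gap. By (\ref{eq:pq}), it equals $2\delta(b_j,w_j)$ just to the right of site $j$ and $-2\delta(a_{j+1},w_{j+1})$ just to the left of site $j+1$. So the gap between these sites has length
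\begin{equation}\label{eq:len}
d_j=\frac{\delta(b_j,w_j)+\delta(a_{j+1},w_{j+1})}2 .
\end{equation}

In a general placement, some $a_j$ or $b_j$ may be negative, and Lemma~\ref{lem:cell} does not apply. We show that this cannot happen in an extremal placement.

\subsection{An extremal placement}

Fix $\nu>0$, write $\lambda=\lambda(\nu)>0$, and let $0<4\varepsilon<1-(1+\Gamma)^{-2}$. Consider
\[
U(X)=2D(X)-\lambda n-\nu L-\varepsilon L^2
\]
over placements of any size $n\ge0$, with $U(\emptyset)=0$.

\emph{Step 1: $U$ has a maximizer.} Let $\ell_0=\lambda/(4\Gamma)$. For $n'$ sensors in an interval of length $\ell_0$, all correlations are at least $1-\ell_0$. The top eigenvalue of their correlation matrix is then at least $n'(1-\ell_0)$, and the others sum to at most $n'\ell_0$. So their log-determinant is at most $\log(1+n'\Gamma)+\lambda n'/4\le\lambda n'/2+B'$, with $B'$ independent of $n'$. Fischer's inequality now gives
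\[
2D\le\Lambda\le\lambda n/2+B'(1+L/\ell_0).
\]
Hence $U\ge0$ forces both $n$ and $L$ to be bounded. A maximizer exists by continuity and translation invariance. We work with it below, and drop the index $j$ when one site is being considered.

\emph{Step 2: $\eta:=\dot w/w>1/2$ at every site.} Let $z=\Gamma/w\in(0,1)$, so that $\dot z=(1-\eta)z$. Adding or removing one sensor at the site changes $\Lambda$ by $\log(1\pm z)$ and does not increase $L$. Neither move increases $U$. When the two inequalities are added, the terms in $\lambda$ cancel, leaving
\[
\log(1-z^2)+2(1-\eta)\frac{z^2}{1-z^2}\le0 .
\]
Since $-\log(1-z^2)<z^2/(1-z^2)$, we get $\eta>1/2$.

\emph{Step 3: $b_j>0$ for $j<N$, and $a_j>0$ for $j>1$.} By (\ref{eq:dd}) and maximality, every gap satisfies
\begin{equation}\label{eq:opt}
F=\nu+2\varepsilon L,\qquad 1-\beta^2+2\beta\dot\beta\le2\varepsilon .
\end{equation}
Take a site $j<N$, and mark values just to its left and right by $-$ and $+$. Then $F_+=F_-$ if $j>1$, and $F_+>F_-=0$ if $j=1$. By (\ref{eq:pq}),
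\[
2w\beta_-=w^2+1-a^2,\qquad 2w\beta_+=w^2+1-b^2,\qquad \beta_--\beta_+=\frac{2\gamma u}w .
\]
Since $\dot\gamma=\gamma$, it follows that
\[
0\le F_+-F_-=\frac{2\gamma}{w}(\dot u-\eta u).
\]
As $\eta\le1$, we obtain $\dot b=\gamma+\dot u\ge\eta b$. Suppose that $b\le0$. Then $-b\dot b\ge-\eta b^2$, and
\[
w\dot\beta_+=w\dot w-b\dot b-\dot w\beta_+\ge\eta(w^2-b^2-w\beta_+)=\eta(w\beta_+-1)\ge\tfrac12(w\beta_+-1),
\]
where the last inequality is Step 2. Using $2w\beta_+\le w^2+1$ and $w\ge1+\Gamma$, we conclude that
\[
1-\beta_+^2+2\beta_+\dot\beta_+\ge1-\frac{\beta_+}w\ge\frac{1-w^{-2}}2>2\varepsilon .
\]
This contradicts (\ref{eq:opt}), so $b>0$. The claim for $a$ follows by reflection.

\emph{Step 4: summation.} The definition of $\lambda$ gives $k(m\Gamma,\Delta)\le\lambda m+\nu\Delta$ for all $m\ge1$ and $\Delta>0$. Let $1<j<N$. Then $a_j,b_j>0$, $w_j-a_j=p_j>1$ and $w_j-b_j=q_j>1$, so Lemma~\ref{lem:cell} applies with $T_j=\delta(a_j,w_j)+\delta(b_j,w_j)$. Both $\gamma_j$ and $2\gamma_j$ are multiples of $\Gamma$. Hence the $j$th term of (\ref{eq:local}) is at most $\lambda m_j+\nu T_j/2$.

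By Step 3, every $\delta$ in (\ref{eq:len}) is positive, so $\sum_{1<j<N}T_j/2\le L$. Each of the at most two end sites contributes at most $\log(1+m_j\Gamma)\le\lambda m_j+B(\nu)$. Therefore $\max U\le2B(\nu)$. So every placement satisfies $2D\le\lambda n+\nu L+\varepsilon L^2+2B(\nu)$. Letting $\varepsilon\downarrow0$ proves (\ref{eq:conv}). \hfill$\square$

\section{The Order of the Cluster Sizes}\label{app:order}

We return to the notation of Appendix~\ref{app:basic}. Fix $\nu>0$, and write
\[
c=1+\nu,\qquad g(\gamma)=\varphi_\nu(\gamma)/\gamma,\qquad h(\gamma)=\Delta_\nu(\gamma)/\gamma .
\]
Unless stated otherwise, $w$, $t$ and $r$ are evaluated at $(\gamma,\Delta_\nu(\gamma))$. Let $\gl$ be the point where $t=1/5$. There $c=6w/25+1/w$ and $G=1+w^2/5$. Since $c>1$ and $w>2$, we have $w>5/2$. Thus $\gl>3/2$, and $\gl\to\infty$ as $\nu\to\infty$.

\begin{lemma}\label{lem:order}
If $\gamma_1<\gamma_2\le2\gamma_1$ and $g(\gamma_1)\ge g(\gamma_2)$, then $\gamma_1>\gl$ and $h(\gamma_1)>h(\gamma_2)$.
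\end{lemma}

\begin{proof}
\emph{Step 1: $\Delta_\nu$ is increasing and strictly concave on $[\gl,\infty)$.} By (\ref{eq:kw}),
\[
\Delta_\nu'=-\frac{\partial_wk_\gamma}{\partial_wk_\Delta}=\frac{2(1+3t)}{w^2(1+3t^2)-4}>0 .
\]
Since $w(1-t^2)=4(c-1/w)$, this can be written as
\[
\frac2{\Delta_\nu'}=16\Big(c-\frac1w\Big)^2\frac{1+3t^2}{(1-t^2)^2(1+3t)}-\frac4{1+3t}.
\]
On $1/5\le t<1$, $w$ increases by (\ref{eq:level}). The middle fraction also increases, as its logarithmic derivative is
\[
\frac{6t}{1+3t^2}+\frac{4t}{1-t^2}-\frac3{1+3t}\ge\frac{15}{14}+\frac56-\frac{15}8>0 .
\]
So $\Delta_\nu'$ decreases strictly.

Put $\tau=\gamma\tanh\Delta=G/r$. At $\gl$ we have $r=2G-3$ and $G>9/4$, so $1/2<\tau<3/2$. Since $\Delta_\nu$ increases, there is a unique $\gu>\gl$ at which $\tau=2$.

\emph{Step 2: $g(2\gl)>g(\gl)$.} It suffices to show that $k(2\gamma,2\Delta)>2k(\gamma,\Delta)$ at $\gamma=\gl$, $\Delta=\Delta_\nu(\gl)$. Let $\tilde w$ and $\tilde\theta$ belong to $(2\gamma,2\Delta)$. From (\ref{eq:k}),
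\[
\tilde w^2=(1+2r)(1+2\tau),\qquad \tilde w^2-w^2=\tau(3r+2),\qquad \cosh2\theta-\cosh\tilde\theta=2G\sinh^2\Delta .
\]
Hence $\frac12k(2\gamma,2\Delta)-k(\gamma,\Delta)=yR-\artanh y$, where
\[
y=\tanh\Big(\theta-\frac{\tilde\theta}2\Big)=\frac{\gamma\tau}{(1+\tau)w+\tilde w},\qquad
R=\frac{3r+2}{w\tilde w}\Big(1+\frac{\tau w}{w+\tilde w}\Big).
\]
At $\gl$ we have $r=3/(2\tau-1)$, and so
\[
G=r\tau,\qquad w^2=\tfrac r3\,5(\tau+1),\qquad \tilde w^2=\tfrac r3(2\tau+5)(2\tau+1),\qquad 3r+2=\tfrac r3(4\tau+7).
\]
It follows that $y$ and $\tilde w/w$ are increasing functions of $\tau$. Their values at $\tau=3/2$ give $y\le9/41$ and $\tilde w/w\le8/5$. Thus
\[
R\ge R_0(\tau):=\frac{(4\tau+7)(1+5\tau/13)}{\sqrt{5(\tau+1)(2\tau+5)(2\tau+1)}}.
\]
Using $1/(\tau+5/2)>1/(\tau+13/5)$, we find
\[
2(\tau+1)(\log R_0)'\le\frac{2(\tau+1)}{\tau+7/4}+\frac{\tau+1}{\tau+13/5}-1-\frac{\tau+1}{\tau+1/2}.
\]
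The right side increases in $\tau$ and equals $\frac{20}{13}+\frac{25}{41}-\frac94<0$ at $\tau=3/2$. So $R\ge R_0(3/2)=41/40$. On the other hand, $y^{-1}\artanh y\le\frac{41}9\log\frac54<\frac{41}{40}$, because $\log\frac54=0.2231\ldots<\frac9{40}$.

\emph{Step 3: $\gu<\hat\gamma$.} We have $\gamma^2g'(\gamma)=J:=\gamma k_\gamma+\Delta k_\Delta-k$. We show that $J>0$ on the whole curve $\gamma\tanh\Delta=2$, $G>4$. On this curve,
\[
w^2=1+2G,\qquad k_\gamma=\frac{3G}{2w^3},\qquad 1+k_\Delta=\frac{3G^2+14G+4}{4w^3}.
\]
Use $dJ=\gamma\,dk_\gamma+\Delta\,dk_\Delta$ and $\Delta=\artanh(2/\gamma)$, and put $z=1/G$. Then
\begin{align*}
4w^5\frac{dJ}{dG}&=\Delta(3G^2-8G+2)-6\gamma(G-1)\\
&=2\gamma\Big[-1+\sum_{j\ge2}4^{j-2}\Big(\frac{48}{2j+1}-\frac{32}{2j-1}+\frac2{2j-3}\Big)z^{j-1}\Big].
\end{align*}
Every coefficient in the sum is positive. So as $G$ increases, $dJ/dG$ can change sign only from positive to negative. Hence $J$ is at least the smaller of its limits at $G=4$ and $G=\infty$. These are
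\[
\frac{10}9-\log3=0.012\ldots\qquad\text{and}\qquad\frac5{2\sqrt2}-2\log(1+\sqrt2)=0.005\ldots,
\]
and both are positive.

\emph{Step 4: $h(\gu)<h(\gl)$.} Let $W>25/4$ and $V>9$ be the values of $w^2$ at $\gl$ and $\gu$. By (\ref{eq:kD}),
\[
\chi(W):=\frac{(6W+25)^2}{625W}=c^2=\frac{(3V^2+22V-9)^2}{256V^3}.
\]
The function $\chi$ increases on $[25/4,\infty)$, and
\[
\chi\Big(\frac{5(V+1)}8\Big)-c^2=\frac{(3V+23)^2}{250(V+1)}-c^2=\frac{(V-9)(27V^4+282V^3-4250V+1125)}{32000\,V^3(V+1)}>0 .
\]
Hence $V>8W/5-1>9$. Now consider $M=r(r^2-G)=h^{-3}\,\Delta^3\cosh\Delta/\sinh^3\Delta$. We have
\[
M(\gu)=\frac{(V-1)^2(V-9)}{64}>\frac{(4W-5)^2(4W-25)}{1000}>\frac{8W(2W-5)(4W-25)}{1000}=M(\gl).
\]
The factor $\Delta^3\cosh\Delta/\sinh^3\Delta$ decreases in $\Delta$. Indeed, with $z=\tanh\Delta$ this amounts to $\artanh z>3z/(3-z^2)$, which follows by comparing power series. As $\Delta_\nu(\gu)>\Delta_\nu(\gl)$, we get $h(\gu)<h(\gl)$.

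\emph{Step 5: conclusion.} By Lemma~\ref{lem:basic} and Step 3, the hypothesis implies $\gamma_2>\hat\gamma>\gu>\gl$. If $\gamma_1\le\gl$, then $\gamma_2\le2\gl$, and Step 2 gives $g(\gamma_2)\ge g(2\gl)>g(\gl)\ge g(\gamma_1)$. This is a contradiction, so $\gamma_1>\gl$.

By Step 1, $\gamma^2h'=\gamma\Delta_\nu'-\Delta_\nu$ decreases strictly on $[\gl,\infty)$. So once $h$ starts to decrease, it keeps decreasing. Step 4 then gives $h(\gamma_2)<h(\gu)<h(\gl)$. Since $\gl<\gamma_1<\gamma_2$, we conclude that $h(\gamma_1)>\min\{h(\gl),h(\gamma_2)\}=h(\gamma_2)$.
\end{proof}

\section{Remaining Proofs}\label{app:thm}

\begin{proof}[Proof of Theorem~\ref{th:phase}]
Put $\ell_m(\nu)=\Delta_\nu(m\Gamma)/m$ and
\[
\Psi_m(\nu)=\frac{\varphi_\nu((m+1)\Gamma)}{m+1}-\frac{\varphi_\nu(m\Gamma)}m,\qquad\text{so that}\quad\Psi_m'(\nu)=\ell_m(\nu)-\ell_{m+1}(\nu).
\]
By Lemma~\ref{lem:order}, $\Psi_m(\nu)\le0$ implies $\Psi_m'(\nu)>0$ and $m\Gamma>\gl(\nu)>3/2$. Since $\gl(\nu)\to\infty$, the set $\{\Psi_m\le0\}$ is either empty or an interval $(0,\nu_m]$ on which $\Psi_m$ increases strictly to $0$.

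If $m\Gamma\ge1$, then $\Psi_m(0+)=2f((m+1)\Gamma)/(m+1)-2f(m\Gamma)/m$, which is negative exactly when $m\ge m_0$. So the set is empty for $m<m_0$. For $m\ge m_0$ we have $2m\Gamma\ge(m+1)\Gamma>\gamma^*>2$, so $\Psi_m(0+)<0$ and the set is not empty.

By Lemma~\ref{lem:basic}, $\Psi_m(\nu)\le0$ implies $\Psi_{m+1}(\nu)<0$. Also, for fixed $\nu$ we have $\Psi_m(\nu)<0$ for large $m$. Hence $\nu_m$ increases strictly to $\infty$. Put $\nu_{m_0-1}=0$. For $\nu_{m-1}<\nu<\nu_m$, the only maximizer in the definition of $\lambda(\nu)$ is $m$. At $\nu_m$ the maximizers are $m$ and $m+1$.

As $\nu$ runs from $\nu_{m-1}$ to $\nu_m$, $\ell_m(\nu)$ decreases strictly and continuously from $\ell_m^+$ to $\ell_m^-$. For $m=m_0$ the initial value is $\infty$, because $k_\Delta>0$ when $\gamma\ge1$. Next, $\ell_m^--\ell_{m+1}^+=\Psi_m'(\nu_m)>0$. Finally, $\nu\Delta_\nu(\gamma)\le k\le\gamma$ gives $\ell_m^-\le\Gamma/\nu_m\to0$. This proves the ordering.

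The line $\ell\mapsto(\lambda(\nu)+\nu\ell)/2$ has positive slope and lies above every $K_j$. It touches $K_j$ exactly when $j$ is a maximizer for $\lambda(\nu)$, and then only at $\ell_j(\nu)$. The function $K^*$ is the infimum of these lines, so it is concave and lies above every $K_j$. Taking $\nu$ with $\ell_m(\nu)=\ell$ gives (i). The line for $\nu_m$ meets $K^*$ at both $\ell_{m+1}^+$ and $\ell_m^-$, so concavity gives (ii). In both cases $K^*(\ell)$ lies on the line just used, and the description of its points of contact gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
By Theorem~\ref{th:phase}(i) and (ii), every concave majorant of $\sup_mK_m$ is at least $K^*$. So $K^*$ is the least one. The preceding proof shows that the infimum defining $K^*(\ell)$ is attained at some $\nu>0$. Thus (\ref{eq:conv}) gives $D(X)\le nK^*(\ell)+B(\nu)$ on $[0,n\ell]^n$.

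For the lower bound, (\ref{eq:cut}) shows that cutting a placement at a gap of length $d$ changes $2D$ by at most $-\log(1-e^{-2d})+2/(e^{2d}-1)$. Let $D_N$ be the divergence of $N$ sites of SNR $\gamma$ at spacing $\Delta$. Then $|D_{N+N'}-D_N-D_{N'}|$ is bounded. Since $D_N/N\to k/2$, it follows that $D_N=Nk/2+O(1)$.

In case (i) of Theorem~\ref{th:phase}, use $\lfloor n/m\rfloor$ clusters of size $m$ at spacing $m\ell$. In case (ii), use $\lfloor\zeta n/m\rfloor$ clusters of size $m$, each followed by a gap $m\ell_m^-$, and then $\lfloor(1-\zeta)n/(m+1)\rfloor$ clusters of size $m+1$ at spacing $(m+1)\ell_{m+1}^+$. These fit in $[0,n\ell]$ and have $D=nK^*(\ell)+O(1)$. Adding the unused sensors cannot decrease $D$.

It remains to pass from $D$ to $P_M$. Under $H_0$, the log-likelihood ratio $Z=\log(p_0/p_1)$ has mean $D$ and variance $\frac12\sum_i\mu_i^2/(1+\mu_i)^2\le n/2$. By Chebyshev's inequality, the test that accepts $H_0$ when $Z\ge D-\sqrt{n/(2\alpha)}$ has level $\alpha$. Conversely, for any test of level $\alpha$, the event that it accepts $H_0$ and $Z\le D+\sqrt{n/(1-\alpha)}$ has $H_0$-probability at least $(1-\alpha)/2$. Changing measure by $p_1=e^{-Z}p_0$ gives, for every placement,
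\begin{equation}\label{eq:stein}
\frac{1-\alpha}2\,e^{-D-\sqrt{n/(1-\alpha)}}\le P_M(X;\alpha)\le e^{-D+\sqrt{n/(2\alpha)}} .
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
Clusters moved far apart approach the stated value. For the upper bound we use induction on the number of sites. One site gives $f(n\Gamma)$. Otherwise, vary the length $d$ of one gap in (\ref{eq:cut}). The ratio $\dot\rho/\rho$ does not depend on $d$. In terms of $z=1/(1-\rho)$, which is monotone in $d$,
\[
2D=\text{const}-\log z+\frac{\dot\rho}{\rho}(z-1).
\]
This is convex in $z$, so it is largest at $d=0$ or $d=\infty$. The first choice merges two sites. The second splits the placement into two independent parts with fewer sites. The induction hypothesis applies in both cases.

The maximum over partitions lies between $\lfloor n/m_0\rfloor f(m_0\Gamma)$ and $nf(m_0\Gamma)/m_0$, so (\ref{eq:stein}) gives the exponent.
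\end{proof}

\end{document}
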